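# Extension Complexity, MSO Logic, and Treewidth: One Cut at a Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P_\varphi(G)$ be the convex hull of the assignments that satisfy an MSO formula $\varphi$ in a graph $G$. Kolman, Koutecký and Tiwary proved that its extension complexity is at most $f(|\varphi|,\tau)\cdot n$, where $n$ is the size of $G$, $\tau$ is its treewidth and $f$ is computable. We give an elementary proof in two short lemmas. One counts, for a single cut of the graph, how many assignments on one side can be told apart from the other side. The other turns such counts into an extended formulation by a telescoping sum. The proof uses no logical types, automata or gluing of polytopes, and it needs no integrality argument.

The same two lemmas give the theorem for bounded cliquewidth. Separately, we recover the linear-time construction, decomposability, and bounded treewidth of the constraint matrix.

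**Keywords:** Extension Complexity, MSO Logic, Treewidth, Myhill–Nerode Equivalence

## 1 Introduction

Since the work of Courcelle [10] and of Arnborg, Lagergren and Seese [3], monadic second-order logic (MSO) has been the standard explanation of why so many problems are easy on graphs of bounded treewidth. Kolman, Koutecký and Tiwary [14] found the polyhedral counterpart: on such graphs, the solutions of an MSO formula span a polytope with an extended formulation of linear size.

Their proof, like the other routes to the theorem that we know, first builds a dynamic program and then shows that a linear program simulates it exactly. In this paper we show that the bound can be proved without writing down either program.

### 1.1 Our Contribution

We reprove the main theorem of [14] (Theorem 2 there) in full: for MSO$_2$, for any number of free variables, and with an explicit $f$. Call two assignments on a set $A$ *interchangeable* if they have the same satisfying completions outside $A$. The proof has two independent parts.

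- **Geometry (Lemma 1).** Suppose that the coordinates of a set of $0/1$-vectors can be split recursively so that each piece has few interchangeability classes. Then the slack of any valid inequality is a sum of nonnegative local terms, which gives a small extension. This part involves no graph and no logic.
- **Logic (Lemma 2).** A set with few outside neighbors has few classes. This is an induction on the formula for one fixed set, and it involves no tree.

The saving comes from the interface between the parts. We never have to say how the class of a union is computed from the classes of its parts, because the fact that it is determined by them holds for *every* set of vectors. We never have to list the equations of the extension, because an affine hull supplies them. The only outside facts used for the main theorem are the existence of nice tree decompositions and the separation of a point from a polytope by a hyperplane.

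### 1.2 Applications

The algorithms in [11, 13] use further features of the formulation in [14]: it can be computed in linear time, it is decomposable, and its matrix has bounded treewidth. We prove these three properties as well. That part uses classical methods and is not needed for the main theorem. We do not reproduce the clauses of [14, Theorem 4] that tie individual variables to logical types and bags.

### 1.3 Organization

Section 2 discusses earlier work and Section 3 fixes notation. Section 4 proves the geometric lemma. Section 5 proves the logical lemma and completes the proof of the main theorem. Section 6 treats efficient construction. Section 7 treats the additional properties, cliquewidth and general structures.

## 2 Related Work

### 2.1 MSO Logic vs. Treewidth

The proof in [14] works with MSO types of labelled boundaried graphs. It imports from finite model theory the finiteness of the set of types and three composition lemmas, one for each kind of inner node of a nice tree decomposition. The usual alternative encodes the graph as a labelled tree, translates the formula to that tree, and compiles it into a tree automaton [3, 19]. The satisfying assignments can also be compiled into decomposable circuits or decision diagrams [2, 15].

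Lemma 2 is a form of a known principle, and we do not claim the principle as new. Abrahamson and Fellows [1] proved Courcelle's theorem by a Myhill–Nerode induction on the formula, in the setting of boundaried graphs. Bojańczyk and Ohlmann [5] study the fact that MSO definitions keep the rank of a cut bounded, together with its converse. Our measure of a cut is the one underlying Boolean-width [7].

Interchangeability classes are the *factors* of Bova and Szeider [6]. They use the exchange property (Proposition 2 below) to compile Boolean functions into structured circuits; see also [8].

### 2.2 Extended Formulations

The geometric tool of [14] is the glued product, which goes back to Margot [16]. Martin, Rardin and Campbell [17] derive extended formulations from dynamic programs. Capelli, Del Pia and Di Gregorio [9] derive them from decomposable circuits, and de Oliveira Oliveira and Van den Broeck [18] from tree automata.

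The shortest earlier route that we know combines one of these three results with the compilation of MSO into automata. Written out, it consists of a tree encoding, a translation of the formula, an automaton construction, a linear system, and a proof that the system is exact. Of these steps, only the count of states survives in our proof.

Up to a constant factor, the bound of Lemma 1 could also be obtained by combining the methods of [6] and [9]. Our contribution is its direct proof, and the observation that it reduces the theorem to a statement about a single cut. Passing from a nonnegative expression of slacks to an extension is the idea of Yannakakis [20]. The terms of our telescoping sum are analogous to the reduced costs in the linear programs of [17].

## 3 Preliminaries

### 3.1 Polytopes and Extension Complexity

A polytope $Q$ is an *extension* of a polytope $P$ if deleting some coordinates maps $Q$ onto $P$. The *extension complexity* $\operatorname{xc}(P)$ is the least number of facets of an extension, with $\operatorname{xc}(\emptyset)=0$. A polytope given by equations and $q$ inequalities has at most $q$ facets.

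For a finite nonempty set $S$, a point $y$ lies in $\operatorname{conv}S$ if and only if $u\cdot y\le\max_{x\in S}u\cdot x$ for every vector $u$.

### 3.2 Graphs and Treewidth

A *tree decomposition* of a graph assigns a set of vertices $W_t$, called a *bag*, to each node $t$ of a rooted tree. Every edge must lie in a bag, and the bags containing any given vertex must form a nonempty subtree. The treewidth is at most $k$ if this can be done with bags of size at most $k+1$.

Such a decomposition can be made *nice* [12]. This means that the root and the leaves have empty bags, and every non-leaf node is of one of three kinds. An *introduce* node adds one vertex to the bag of its only child. A *forget* node removes one. A *join* node has two children, both with the same bag as itself.

Consider a graph with vertex set $U\ne\emptyset$. Let $N(X)$ be the set of vertices that have a neighbor in $X$. For $A\subseteq U$ put
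$$d(A)=\bigl|\{N(X)\setminus A : X\subseteq A\}\bigr|.$$

A *hierarchy* on $U$ is the binary tree of sets obtained by splitting $U$ into two nonempty parts and continuing recursively down to singletons. It has $|U|$ leaves and $|U|-1$ inner nodes. We write $A=B\sqcup C$ when $A$ is an inner node with children $B$ and $C$.

**Proposition 1.** *A graph of treewidth at most $k$ has a hierarchy in which every node $A$ satisfies $d(A)\le 2^{k+1}$.*

*Proof.* Take a nice tree decomposition. Let $A_t$ be the set of vertices that occur in a bag below $t$ but not in $W_t$. These vertices occur only below $t$, so $N(A_t)\setminus A_t\subseteq W_t$ and $d(A_t)\le2^{k+1}$. Also $d(\{v\})\le2$ for every vertex $v$.

The set $A_t$ is empty at a leaf and equals $U$ at the root. It is unchanged at an introduce node, gains one vertex at a forget node, and is the disjoint union of the children's sets at a join node. So if $|A_t|\ge2$, the lowest node at which this set occurs splits it into two nonempty parts, each a singleton or another set $A_s$. Split $U$ recursively in this way. ∎

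### 3.3 Monadic Second-Order Logic

A *colored graph* is a graph with some named vertex sets, called colors. MSO formulas over it are built from adjacency, equality, and membership in a color or a set variable, using connectives and quantifiers over vertices and vertex sets.

MSO$_1$ formulas are evaluated on the graph $G=(V,E)$ itself. MSO$_2$ formulas are evaluated on its *incidence graph* $I(G)$. This graph has vertex set $V\cup E$ and colors $V$ and $E$, and each $e\in E$ is adjacent to its two ends. If $G$ has treewidth $\tau$, then $I(G)$ has treewidth at most $\tau+1$: for each edge $e=vv'$, attach the bag $\{v,v',e\}$ to a bag containing $v$ and $v'$.

As usual, we eliminate vertex variables. A formula is *basic* if it is built with $\neg$, $\wedge$ and existential set quantifiers from the atoms
$$|X|=1,\qquad X\cap Y\ne\emptyset,\qquad \operatorname{adj}(X,Y).$$
In the second atom $Y$ may be a color. The third says that some vertex of $X$ is adjacent to some vertex of $Y$. Every formula $\varphi$ can be rewritten as a basic one of length $O(|\varphi|)$. To do so, express everything with $\neg,\wedge,\exists$, and replace each vertex variable by a set variable required to be a singleton. Equality and membership then become atoms of the second kind.

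Let $\Sigma=\{0,1\}^m$. An assignment of subsets of $U$ to the variables $X_1,\dots,X_m$ is identified with the vector $x\in\Sigma^U$ in which the $i$-th bit of $x_v$ says whether $v\in X_i$. We write $x_A$ for the restriction of $x$ to $A$, and $S_\varphi\subseteq\Sigma^U$ for the set of assignments satisfying $\varphi$.

## 4 Polytopes with Interchangeable Parts

Let $S\subseteq\Sigma^U$ be arbitrary and let $A\subseteq U$. Two vectors $a,a'\in\Sigma^A$ are *interchangeable*, written $a\sim a'$, if
$$(a,e)\in S\iff(a',e)\in S\qquad\text{for all }e\in\Sigma^{U\setminus A}.$$
The number of classes of this equivalence is the *index of $S$ at $A$*. Note that for $A=U$, a nonempty $S$ is itself a class.

**Proposition 2 (Exchange).** *Let $B$ and $C$ be disjoint. If $b\sim b'$ in $\Sigma^B$ and $c\sim c'$ in $\Sigma^C$, then $(b,c)\sim(b',c')$.*

*Proof.* For every $e$ we have $(b,c,e)\in S\iff(b',c,e)\in S\iff(b',c',e)\in S$. ∎

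**Lemma 1 (Telescoping lemma).** *If $S\subseteq\Sigma^U$ has index at most $w$ at every node of some hierarchy on $U$, then*
$$\operatorname{xc}(\operatorname{conv}S)\le(w^2+2^m)\,|U|.$$

*Proof.* Assume $S\neq\emptyset$. The *profile* of $x\in S$ at a leaf $\{v\}$ is $x_v$. Its profile at $A=B\sqcup C$ is the pair formed by the classes of $x_B$ and $x_C$. Let $z(x)$ be the $0/1$-vector that has a coordinate for each node and each possible profile at that node, with ones at the profiles of $x$. It has at most $(w^2+2^m)|U|$ coordinates. Put
$$Q=\bigl\{(y,z)\in\operatorname{aff}\{(x,z(x)):x\in S\}\ :\ z\ge0\bigr\}.$$
The projection of $Q$ to the $y$-coordinates contains $\operatorname{conv}S$. We prove the reverse inclusion.

Fix an objective vector $u$ and let $M=\max_{x\in S}u\cdot x$. For $x\in S$ and a node $A$, consider the best value obtainable on $A$ by an interchange,
$$\mu_A(x)=\max\{u_A\cdot a : a\sim x_A\},$$
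and define
$$\delta_A(x)=\begin{cases}\mu_A(x)-u_v\cdot x_v&\text{if }A=\{v\},\\[2pt] \mu_A(x)-\mu_B(x)-\mu_C(x)&\text{if }A=B\sqcup C.\end{cases}$$
These numbers have three properties.

1. *They are nonnegative.* At a leaf this holds because $x_v\sim x_v$. At an inner node, let $b$ and $c$ attain $\mu_B(x)$ and $\mu_C(x)$. Then $(b,c)\sim x_A$ by Proposition 2, so $\mu_A(x)\ge\mu_B(x)+\mu_C(x)$.
2. *$\delta_A(x)$ depends only on the profile of $x$ at $A$.* This is clear at a leaf. At an inner node the profile gives the classes of $x_B$ and $x_C$, and hence that of $x_A$ by Proposition 2.
3. *They sum to $M-u\cdot x$.* The sum over all nodes telescopes to $\mu_U(x)-u\cdot x$, and $\mu_U(x)=M$ because the class of $x$ is $S$.

Hence there is a vector $g\ge0$ such that
$$M-u\cdot x=g\cdot z(x)\qquad\text{for all }x\in S.$$
This equation is affine in $(x,z(x))$, so it holds on the affine hull. Every $(y,z)\in Q$ therefore satisfies $M-u\cdot y=g\cdot z\ge0$. Since $u$ was arbitrary, $y\in\operatorname{conv}S$.

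Finally, $Q$ is bounded, because the $z$-coordinates belonging to each node sum to $1$. So $Q$ is an extension of $\operatorname{conv}S$, and its only inequalities are $z\ge0$. ∎

For example, the set of even-weight vectors in $\{0,1\}^n$ has index at most $2$ everywhere. The lemma thus gives an extension of the parity polytope with at most $6n$ facets.

## 5 Extension Complexity of $P_\varphi(G)$

For a graph $G$ and an MSO$_2$ formula $\varphi$ with free set variables $X_1,\dots,X_m$, let $P_\varphi(G)=\operatorname{conv}S_\varphi$, where $\varphi$ is evaluated on $I(G)$.

**Theorem 1 (Kolman, Koutecký and Tiwary [14]).** *There is a computable function $f$ such that, for every MSO$_2$ formula $\varphi$ and every graph $G=(V,E)$ of treewidth $\tau$,*
$$\operatorname{xc}(P_\varphi(G))\le f(|\varphi|,\tau)\cdot n,\qquad\text{where } n=|V|+|E|.$$

Since $|E|\le\tau|V|$, the bound is also linear in the number of vertices. To prove it, it remains to bound the index. Let $\operatorname{tow}(0,q)=q$ and $\operatorname{tow}(\ell+1,q)=2^{\operatorname{tow}(\ell,q)}$.

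**Lemma 2 (Cut lemma).** *Let $A$ be a set of vertices of a colored graph, and let $\psi$ be a basic formula with at most $\ell$ connectives and quantifiers. Take $S_\psi$ over any list of variables that includes the free variables of $\psi$. Then the index of $S_\psi$ at $A$ is at most $\operatorname{tow}(\ell,4d(A)^2)$.*

*Proof.* Write an assignment as $(a,e)$, where $a$ is its part on $A$. By a *summary* we mean a function of $a$ that, together with $e$, determines whether $\psi$ holds. Vectors with the same summary are interchangeable. So it suffices to find a summary with few values, which we do by induction on $\psi$.

For $|X|=1$, take $\min(2,|X\cap A|)$. For $X\cap Y\ne\emptyset$, record whether $X\cap Y\cap A\neq\emptyset$. For $\operatorname{adj}(X,Y)$, take the triple
$$\operatorname{adj}(X\cap A,\,Y\cap A),\qquad N(X\cap A)\setminus A,\qquad N(Y\cap A)\setminus A.\tag{1}$$
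The truth value in (1) accounts for the edges inside $A$. The two sets, together with $e$, account for the edges leaving $A$, and $e$ alone accounts for the remaining edges. Each of these three summaries has at most $4d(A)^2$ values.

Now let $\psi$ be compound. By induction, its immediate subformulas have index at most $w=\operatorname{tow}(\ell-1,4d(A)^2)$, and $w\ge4$.

- For $\neg\theta$, take the $\theta$-class of $a$. There are at most $w$ values.
- For $\theta\wedge\theta'$, take the $\theta$-class and the $\theta'$-class of $a$. There are at most $w^2\le2^w$ values.
- For $\exists Z\,\theta$, with $Z$ renamed to be a new variable, take the set of $\theta$-classes of the assignments $(a,Z')$ over all $Z'\subseteq A$. There are at most $2^w$ values. This is a summary because $(a,e)$ satisfies $\psi$ exactly when, for some class in the set and some $Z''\subseteq U\setminus A$, the members of that class satisfy $\theta$ when completed by $(e,Z'')$. ∎

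*Proof of Theorem 1.* Rewrite $\varphi$ as a basic formula with $\ell=O(|\varphi|)$ connectives and quantifiers. Proposition 1 gives a hierarchy for $I(G)$ with $d(A)\le2^{\tau+2}$ at every node. By Lemma 2, the index of $S_\varphi$ at every node is at most $\operatorname{tow}(\ell,4^{\tau+3})$. By Lemma 1,
$$\operatorname{xc}(P_\varphi(G))\le\bigl(\operatorname{tow}(\ell,4^{\tau+3})^2+2^m\bigr)\cdot n.$$
Since $m\le|\varphi|$, this proves the theorem. ∎

## 6 Efficient Construction

The proof of the main theorem is now complete. An algorithm needs more, namely computable substitutes for the classes and explicit equations. We obtain them by running the induction of Lemma 2 at all nodes at once. This is the classical product and subset construction [19], followed by a linear system in the style of [14, 17, 18]. In this section, *bounded* means bounded by a computable function of $|\varphi|$ and $\tau$.

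A nice tree decomposition of optimal width $k$ can be found in time $h(k)\cdot n$ for a computable $h$ [4, 12]. From it we get the tree of the hierarchy of Proposition 1 for $I(G)$. With each inner node $A$ we store the bag $W$ at which $A$ was split. This bag is disjoint from $A$ and contains $N(A)\setminus A$.

A *scheme* for $S\subseteq\Sigma^U$ consists of a set of states $L_A$ and a map $\lambda_A:\Sigma^A\to L_A$ at each node, a table $*:L_B\times L_C\to L_A$ at each $A=B\sqcup C$, and a set $F\subseteq L_U$, such that
$$\lambda_A(b,c)=\lambda_B(b)*\lambda_C(c)\qquad\text{and}\qquad S=\lambda_U^{-1}(F).$$
Only the leaf maps, the tables and $F$ are stored. We build a scheme for each subformula, with a bounded number of states and bounded work per node.

*Counting atoms.* For $|X|=1$ and for $X\cap Y\ne\emptyset$, the state is $|X\cap A|$ or $|X\cap Y\cap A|$ respectively, truncated at $2$. The table is truncated addition, and $F$ is $\{1\}$ or $\{1,2\}$.

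*Adjacency.* For $\operatorname{adj}(X,Y)$, the state at a leaf $\{v\}$ is $x_v$, and the state at an inner node is the triple (1). The state at a node $D$ tells whether there is an $X$–$Y$ edge inside $D$, and at the root this defines $F$. It also tells whether a given $v\notin D$ has a neighbor in $X\cap D$, and whether it has one in $Y\cap D$. At a leaf this takes one adjacency test, which costs constant time in $I(G)$.

For $A=B\sqcup C$, these tests on $B$ and $C$, for all $v\in W$, give the two sets in (1). To get the truth value we must also detect $X$–$Y$ edges between $B$ and $C$. If $A$ was split at a join node, there are no edges between $B$ and $C$. If it was split at a forget node, one part is a leaf $\{v\}$, and we use $x_v$ and the tests for $v$ on the other part.

*Connectives and quantifiers.* For $\neg$, complement $F$. For $\wedge$, use pairs of states and work componentwise. For $\exists Z$, use the sets $\lambda'_A(a)=\{\lambda_A(a,Z'):Z'\subseteq A\}$. Their table is the elementwise product, since $Z'\cap B$ and $Z'\cap C$ are chosen independently. The accepting sets are those that meet $F$.

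Given the scheme for $S_\varphi$, we write down a linear system. An *input* at a leaf is an element $s\in\Sigma$, and its *output* is $\lambda_{\{v\}}(s)$. An input at $A=B\sqcup C$ is a pair $(\beta,\gamma)\in L_B\times L_C$, and its output is $\beta*\gamma$. We use variables $y_v\in\mathbb R^m$, variables $t_A(\alpha)\ge0$ for states, and variables $z_A(s)\ge0$ for inputs. Let $P$ be defined by
$$t_A(\alpha)=\sum_{s\text{ with output }\alpha}z_A(s)\qquad\text{at every node }A,\tag{2}$$
$$t_B(\beta)=\sum_{\gamma}z_A(\beta,\gamma),\qquad t_C(\gamma)=\sum_\beta z_A(\beta,\gamma)\qquad\text{at every }A=B\sqcup C,\tag{3}$$
$$y_v=\sum_{s\in\Sigma}z_{\{v\}}(s)\,s\qquad\text{for every }v\in U,\tag{4}$$
$$\sum_{\alpha\in F}t_U(\alpha)=1,\qquad t_U(\alpha)=0\quad\text{for }\alpha\notin F.\tag{5}$$

For $a\in\Sigma^A$, let $\chi(a)$ be the following $0/1$-vector in the variables of the subtree rooted at $A$. Its $y$-part is $a$, and its $t$- and $z$-parts mark the state and the input that $a$ produces at each node. Clearly $\chi(x)\in P$ for every $x\in S_\varphi$. The converse uses the pairing argument by which [14] proves decomposability of glued products.

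**Lemma 3.** *For every integer $r\ge1$, each integer point of $rP$ is a sum of $r$ vectors $\chi(x)$ with $x\in S_\varphi$.*

*Proof.* Such a point satisfies (2)–(5) with $r$ in place of $1$, so each block $t_A$ and each block $z_A$ sums to $r$. We show from the leaves up that its restriction to the subtree at $A$ is $\chi(a^1)+\dots+\chi(a^r)$ for some list $a^1,\dots,a^r\in\Sigma^A$.

At a leaf, take $z_{\{v\}}(s)$ copies of each $s\in\Sigma$, and use (2) and (4).

At $A=B\sqcup C$, the list for $B$ has $t_B(\beta)$ members in state $\beta$, and the list for $C$ has $t_C(\gamma)$ members in state $\gamma$. By (3), the two lists can be paired off so that exactly $z_A(\beta,\gamma)$ pairs have states $(\beta,\gamma)$. These pairs form the list for $A$, and by (2) they give the correct $t_A$.

At the root, (5) shows that every member of the list is in $S_\varphi$. ∎

The set $P$ is a rational polytope, so each of its vertices has an integer multiple to which Lemma 3 applies. Hence $P=\operatorname{conv}\{\chi(x):x\in S_\varphi\}$, and we have proved the following.

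**Theorem 2.** *In the setting of Theorem 1, a linear system defining a $0/1$-polytope $P$ that is an extension of $P_\varphi(G)$ can be computed in time $f'(|\varphi|,\tau)\cdot n$, for a computable $f'$.*

## 7 Extensions

A polytope $P$ is *constructively decomposable* if every integer point of $rP$ can be written as a sum of $r$ integer points of $P$, in time polynomial in $r$ and the size of the point. The *treewidth of a matrix* is the treewidth of the graph on its columns in which two columns are adjacent when some row is nonzero in both.

**Theorem 3.** *The polytope $P$ of Theorem 2 is constructively decomposable. The treewidth of its constraint matrix is bounded by a computable function of $|\varphi|$ and $\tau$.*

*Proof.* The proof of Lemma 3 is the required algorithm. For the treewidth, use the hierarchy as the decomposition tree. The bag of $A=B\sqcup C$ consists of the variables $z_A,t_A,t_B,t_C$, and the bag of $\{v\}$ consists of $z_{\{v\}},t_{\{v\}},y_v$. These bags have bounded size, and every constraint lies within one of them. Every variable occurs in one bag or in two adjacent bags. ∎

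### 7.1 Cliquewidth

A *$k$-expression* builds a graph from single vertices with labels in $\{1,\dots,k\}$. Its operations are disjoint union, renaming a label, and adding all edges between two label classes. The *cliquewidth* of a graph is the least $k$ for which it has such an expression.

**Theorem 4.** *Let $G$ have $n$ vertices and cliquewidth $k$, and let $\psi$ be an MSO$_1$ formula. Then $\operatorname{xc}(\operatorname{conv}S_\psi)\le f(|\psi|,k)\cdot n$ for a computable $f$. Given a $k$-expression $\Gamma$ of $G$, such an extension can be computed in time $f(|\psi|,k)\cdot|\Gamma|$.*

*Proof.* The vertex sets of the subexpressions form a hierarchy. If two vertices have the same label in a subexpression with vertex set $A$, then they have the same neighbors outside $A$ in $G$. So $N(X)\setminus A$ depends only on the labels occurring in $X\subseteq A$, and $d(A)\le2^k$. Lemmas 2 and 1 give the bound.

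In the construction, only the scheme for $\operatorname{adj}(X,Y)$ changes. Consider the labelled graph built by the largest subexpression with vertex set $A$. The state at $A$ records the labels occurring in $X\cap A$, the labels occurring in $Y\cap A$, and whether this graph already has an $X$–$Y$ edge. Each of the three operations updates this information directly. ∎

### 7.2 Relational Structures

Theorems 1–3 also hold for structures over any fixed finite vocabulary. Here $n$ is the number of elements, and $\tau$ is the treewidth of the Gaifman graph, in which two elements are adjacent if they occur in a common tuple.

We use the standard encoding as a colored graph. Treat constants as unary relations, and give the original elements a color of their own. For each tuple of each relation $R$, add a vertex of color $R$. Join it to the $i$-th entry of the tuple by a path of length two whose middle vertex has color $i$.

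The Gaifman graph has a decomposition of width $\tau$ with at most $n$ bags. The entries of a tuple form a clique, so they lie in one bag. Hence a relation of arity $j$ has at most $(\tau+1)^jn$ tuples, and the colored graph has treewidth at most $\tau+2$. Adjacency can be tested in constant time, since every edge has an end of degree two.

Translate the relational atoms using the new paths, and restrict the original variables, both free and bound, to the original elements. The resulting polytope is the original one with additional coordinates that are identically zero, and the proofs above apply to it unchanged.
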